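\documentclass[doublecol]{epl2}
\usepackage{amsmath,amssymb}

\title{Polyakov--Nambu--Jona-Lasinio model in a cavity: the finite-size
expansion of charge fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{PNJL model in a cavity}
\institute{}

\abstract{
We determine analytically how volume scaling fails in the 2+1 flavor PNJL
model with homogeneous mean fields, for quarks confined by a smooth MIT
wall of any shape and of linear size $R$. The density of states is derived
through order $R^0$, with its full mass dependence and a controlled
remainder. This proves Madsen's ansatz for the curvature term and supplies
the next term, so that every susceptibility is fixed up to $O(R^{-4})$ away
from phase transitions. Ratios of fluctuations and correlations are shown
to violate volume scaling at order exactly $1/R$, except at isolated
temperatures, whereas a low-momentum cutoff gives only $O(R^{-3})$. Near
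the critical end point the violation follows a parameter-independent
function of one scaling variable.
}

\begin{document}

\maketitle

\section{Introduction}

Heavy-ion experiments probe the phase diagram of strongly interacting
matter through the fluctuations of conserved charges. These respond to the
crossover at small baryon density, and should grow strongly near the
conjectured critical end point (CEP). The fireball, however, measures only
a few thousand fm$^3$ even at freeze-out~\cite{ceres}. Its volume cancels
in ratios of cumulants if the free energy is extensive, so one needs to
know how accurately this volume scaling holds.

Bhattacharyya, Ghosh, Ray, Saha and Upadhaya~\cite{source}, building on
Refs.~\cite{B1,B2}, studied the question numerically in the 2+1 flavor
Polyakov--Nambu--Jona-Lasinio (PNJL) model. They represented a system of
size $R$ by discarding momenta below $\pi/R$, leaving out surface and
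curvature effects. They found that the ratios violate volume scaling in a
window along the transition region, and inferred that the violation is
restricted to that region. The cutoff remains in use~\cite{sarkar}. Other
studies employ periodic or antiperiodic boxes~\cite{almasi,kovacs1}, or
integrate over the zero mode of the order parameter~\cite{kovacs2}. The
outcome is known to depend strongly on the prescription~\cite{kovacs1}.

The most complete treatment of a confining wall in this context is the
multiple reflection expansion (MRE) of Balian and Bloch~\cite{balian},
applied to NJL and PNJL matter in
Refs.~\cite{kiriyama,grunfeld,deb,lugones}. The surface term for quarks is
due to Berger and Jaffe~\cite{berger}, and the curvature term is known for
massless quarks~\cite{elze}. For massive quarks Madsen~\cite{madsen}
proposed an interpolation and tested it against shell-model sums. It is
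still used as an ansatz~\cite{lugones}, and the series is stopped there
without an error estimate. The closest exact results we know are the first
few heat-kernel coefficients, which give only low powers of the
mass~\cite{BG,EBK}, and expansions for scalar fields that are exact in the
Robin parameter~\cite{balian,bordag,frank}.

Here we derive the massive curvature term and the term that follows it, for
any smooth shape, and bound the order of the remainder. We then establish
the law by which volume scaling is violated. The next section defines the
model and obtains its density of states. Fluctuations, correlations and
non-zero chemical potentials are treated after that.

\section{Model}

The PNJL model couples NJL quarks to a background Polyakov
loop~\cite{fukushima,ratti}. As in Refs.~\cite{source,grunfeld,deb}, the
mean fields $\phi=(\sigma_u,\sigma_d,\sigma_s,\Phi,\bar\Phi)$ are
homogeneous and the parameters do not depend on the size. The cavity is a
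fixed bounded smooth region, dilated by a factor $R$. Its volume is $V$, its
area $A$, its outward normal $\mathbf n$, and its principal curvatures
$\kappa_{1,2}$ (equal to $1/R$ for a sphere). We write
$K=\kappa_1+\kappa_2$ and
\begin{equation}
C=\oint K,\quad W=\oint(\kappa_1-\kappa_2)^2,\quad
\chi=\oint\frac{\kappa_1\kappa_2}{2\pi}.
\end{equation}
Thus $C\propto R$, while $W$ and the Euler characteristic $\chi$ of the
wall are independent of $R$.

A quark of mass $M>0$ has the Hamiltonian
$H=-i\boldsymbol\alpha\cdot\nabla+\beta M$ with the MIT condition
$\Pi\psi=\psi$ on the wall, where
$\Pi=(1-i\beta\boldsymbol\alpha\cdot\mathbf n)/2$. The spectrum is
symmetric about zero. We label the positive levels, spin included, by
$E_n=(k_n^2+M^2)^{1/2}$. The thermodynamic potential per unit volume is
\begin{align}
\Omega={}&\mathcal U+2G_S\sum_f\sigma_f^2-4G_D\sigma_u\sigma_d\sigma_s
\nonumber\\
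&+\frac1V\sum_f\sum_n w_f(k_n^2),\label{Omega}\\
w_f={}&-3E\,e^{-(k/\Lambda)^{2N}}\nonumber\\
&-T\ln(1+3\Phi e_++3\bar\Phi e_+^2+e_+^3)\nonumber\\
&-T\ln(1+3\bar\Phi e_-+3\Phi e_-^2+e_-^3).
\end{align}
Here $e_\pm=e^{-(E\mp\mu_f)/T}$, and the levels of flavor $f$ are those of
mass $M_f=m_f-4G_S\sigma_f+2G_D\sigma_g\sigma_h$, with $m_u=m_d$. The
ultraviolet cutoff is smoothed, with any fixed integer $N\geq1$, because a
sharp cutoff on a discrete spectrum makes $\Omega$ discontinuous. We work
at $T>0$, where all $M_f$ and the arguments of the logarithms are positive.
The Polyakov loop potential is that of Ref.~\cite{source},
\begin{align}
\frac{\mathcal U}{T^4}={}&-\frac{b_2}{2}\Phi\bar\Phi
-\frac{b_3}{6}(\Phi^3+\bar\Phi^3)+\frac{b_4}{4}(\Phi\bar\Phi)^2\nonumber\\
&-\kappa\ln[1-6\Phi\bar\Phi+4(\Phi^3+\bar\Phi^3)-3(\Phi\bar\Phi)^2],
\end{align}
with $b_2=\sum_{j=0}^3a_j(T_0/T)^j$. Of its parameters we shall need only
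the sign $a_3<0$.

Our basic result concerns the level sum. Let $F(\zeta)$ be analytic in a
sector $|\arg(\zeta+2\zeta_0)|<3\delta$, for some small $\zeta_0,\delta>0$,
and $O(e^{-c|\zeta|^{1/2}})$ there. Each $w_f$ is such a function. Then
\begin{align}
&\sum_nF(k_n^2)=\int_0^\infty dk\,\rho(k)F(k^2)+O(R^{-1}),\label{sum}\\
&\rho=\frac{Vk^2}{\pi^2}-\frac{Ak\theta}{2\pi^2}
+\frac{C(2-3x\theta)}{12\pi^2}+\chi f_\chi+Wf_W,\label{rho}
\end{align}
where $x=k/M$, $\theta=\arctan(1/x)$, $u=1-x\theta$ and
\begin{align}
f_\chi&=\frac1{\pi M}\Big[\Big(x^2+\frac34\Big)u-\frac13
-\frac1{12(1+x^2)}\Big]-\frac{\delta(k)}{48},\label{fchi}\\
f_W&=\frac{(1+3x^2)u-1}{16\pi^2M}+\frac{\delta(k)}{256\pi}.\label{fW}
\end{align}
The function $\delta(k)$ has unit weight on $k\geq0$. The remainder is
uniform for $M$ in a complex neighborhood of any positive value, and for
families of $F$ obeying a common bound. The $A$ term is that of
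Ref.~\cite{berger}, and the $C$ term is exactly Madsen's ansatz, both for
two spin states. To our knowledge eqs.~(\ref{fchi}) and (\ref{fW}) are new.

To prove eq.~(\ref{sum}) we first reduce it to a problem on the wall. The
operator $L=H^2-M^2$ has each $k_n^2$ as an eigenvalue twice. Its quadratic
form on spinors obeying the MIT condition is~\cite{ALR}
\begin{equation}
\|\boldsymbol\alpha\cdot\nabla\psi\|^2+M\!\oint|\psi|^2
=\|\nabla\psi\|^2+\oint\!\Big(M+\frac K2\Big)|\psi|^2 .
\end{equation}
By the right-hand side, $L=-\Delta$ with the boundary conditions
$(1-\Pi)\psi=0$ and $\Pi(\partial_n+M+K/2)\psi=0$. By the left-hand side,
the spectrum lies in $|\arg\zeta|\leq\delta$ when $|\arg M|\leq\delta$. Let
$\Gamma$ be the counterclockwise boundary of
$|\arg(\zeta+\zeta_0)|\leq2\delta$, and $\tilde F$ the primitive of $F$
that vanishes at infinity. Then
\begin{equation}
\sum_nF(k_n^2)=\frac1{4\pi i}\int_\Gamma d\zeta\,\tilde F(\zeta)\,
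{\rm Tr}(L-\zeta)^{-2}.\label{contour}
\end{equation}
It is therefore enough to expand the trace uniformly in $z=-\zeta$ on this
$R$-independent contour.

Let $\mathcal K(z)$ extend boundary values to solutions of
$(-\Delta+z)\psi=0$. Let $\mathcal N=\partial_n\mathcal K$ be the
Dirichlet-to-Neumann map, and put
\begin{equation}
B(z)=\Pi\,[\mathcal N(z)+M+K/2]\,\Pi
\end{equation}
on the range of $\Pi$. Green's identity shows that $(L+z)^{-1}$ exceeds the
Dirichlet resolvent by $\mathcal K(z)B^{-1}\Pi\,\mathcal K(\bar z)^*$, and
that $\mathcal K(\bar z)^*\mathcal K(z)=\partial_z\mathcal N$.
Differentiating once and using cyclicity of the trace, we get
\begin{align}
\tfrac12{\rm Tr}(L+z)^{-2}&=2\,{\rm Tr}(-\Delta_D+z)^{-2}-G'(z),
\label{krein}\\
G'(z)&=\tfrac12{\rm Tr}\,\partial_z(B^{-1}\partial_zB),\label{Gprime}
\end{align}
where $\Delta_D$ is the scalar Dirichlet Laplacian.

Rescaling the cavity to unit size turns $z$ into $R^2z$. This tends to
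infinity in a closed sector that avoids the negative axis, where two
standard results apply. First, the Dirichlet trace has an asymptotic
expansion given by the heat-kernel coefficients~\cite{seeley,BG}. Its
contribution to eq.~(\ref{sum}) is, up to $O(R^{-1})$, that of the density
\begin{equation}
\rho_D=\frac{Vk^2}{\pi^2}-\frac{Ak}{4\pi}+\frac{C}{6\pi^2}
+\Big(\frac W{256\pi}-\frac\chi{48}\Big)\delta(k).\label{rhoD}
\end{equation}
Second, $\mathcal N$ is a classical pseudodifferential operator with
parameter, of order one, whose symbol is determined
locally~\cite{BFK,seeley}. Its principal symbol is $p=(\xi^2+z)^{1/2}$,
with $\xi$ the tangential momentum. The $j$-th correction carries a factor
$R^{-j}$ and has degree $1-j$ in $(\xi,\sqrt z)$.

We keep $M$ in the leading symbol $p+M$ of $B$. On the contour
${\rm Re}(p+M)\geq c(1+\xi^2+|z|)^{1/2}$, so $B$ is uniformly elliptic and
its inverse has a symbol expansion in $1/R$. The operator in
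eq.~(\ref{Gprime}) has order $-4$ on a surface and is of trace class.
Integrating its symbol gives terms of order $R^2$, $R$ and $R^0$, and a
remainder $O(R^{-1})$ uniform in $z$ and $M$.

The term of order $R^{2-j}$ is the integral of a rotation-invariant
polynomial of dimension $j$ in the curvature tensor of the wall and its
derivatives. For $j\leq2$ the only such invariants are $1$, $K$, $K^2$ and
$\kappa_1\kappa_2$, since the first derivative of the curvature tensor has
three indices. Hence, up to an irrelevant constant and the remainder,
\begin{equation}
G=AG_A+CG_C+\chi G_\chi+WG_W,
\end{equation}
with shape-independent functions of $z$ and $M$. Following the method of
special cases~\cite{BG}, we fix them with a sphere ($\chi=2$, $W=0$) and a
periodic cylinder ($\chi=0$, $W=A/R^2$), both of radius $R$.

The range of $\Pi$ consists of the spinors
$(\varphi,i\boldsymbol\sigma\cdot\mathbf n\varphi)$. On the sphere, those
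of total angular momentum $m-\frac12$, with $m=1,2,\dots$, form a space of
dimension $4m$. They contain the orbital momenta $l=m-1$ and $l=m$ with
equal weight. The eigenvalue of $\mathcal N$ is
$\partial_R\ln[R^{-1/2}I_{l+1/2}(sR)]$, where $s=\sqrt z$. Averaging over
the two values of $l$ and using the Bessel recurrences gives
\begin{equation}
B=M+s\cosh\vartheta,\qquad
e^{-\vartheta}=\frac{I_{m+1/2}(sR)}{I_{m-1/2}(sR)}.\label{Bexact}
\end{equation}
On the cylinder the orbital momenta are $m\pm\frac12$, with
$m\in\mathbb Z+\frac12$. The absence of the factor $R^{-1/2}$ compensates
the smaller $K$. Thus eq.~(\ref{Bexact}) holds again, with multiplicity two
and with $s^2$ replaced by $z+t^2$, where $t$ is the axial momentum.

Put $\eta=m/R$, so that $\xi^2=\eta^2$ on the sphere and $\xi^2=\eta^2+t^2$
on the cylinder. The recurrences also give
$s\sinh\vartheta=\eta-\frac12\partial_R\vartheta$ at fixed $m$. Iterating
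this relation generates the Debye expansion, which is uniform in our sector
and may be differentiated~\cite{olver}:
\begin{align}
s\sinh\vartheta&=\eta+\frac{\eta}{2Rp}
+\frac{\eta(p^2-\eta^2)}{2R^2p^4}+\dots,\nonumber\\
B&=M+p+\frac{\eta^2}{2Rp^2}+\frac{5\eta^2(p^2-\eta^2)}{8R^2p^5}+\dots
\end{align}
Consequently
\begin{align}
\ln B={}&\ln(p+M)+\frac{\eta^2}{2Rp^2(p+M)}\nonumber\\
&+\frac1{8R^2}\Big[\frac{5\eta^2(p^2-\eta^2)}{p^5(p+M)}
-\frac{\eta^4}{p^4(p+M)^2}\Big]\nonumber\\
&+O(|Rp|^{-3}).\label{lnB}
\end{align}

We now sum over modes. Half the trace becomes
$(A/2\pi)\int_s^\infty p\,dp$ with $\xi^2=p^2-z$. On the cylinder the
angular average replaces $\eta^2$ by $\xi^2/2$ and $\eta^4$ by $3\xi^4/8$,
and Poisson summation shows that there are no power corrections. On the
sphere the Euler--Maclaurin formula for $\sum_m2m\ln B$ adds
$-\frac16\ln(s+M)+O(R^{-1})$. These steps are understood under
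$\partial_z^2$, where the sums converge and the upper limit does not
contribute. Define
\begin{equation}
J_n=\int_s^\infty\frac{dp}{p^n(p+M)}.
\end{equation}
After one $z$ derivative the first line of eq.~(\ref{lnB}) gives
\begin{equation}
G_A=-\frac{\ln(s+M)}{4\pi},\qquad G_C=-\frac{J_1}{8\pi}.
\end{equation}
At order $R^0$ the sphere and the cylinder give, respectively,
\begin{align}
2G_\chi={}&\int_s^\infty\!dp\,\Big[\frac{5(p^2-2z)}{4p^4(p+M)}
+\frac{p^2-z}{2p^3(p+M)^2}\Big]\nonumber\\
&-\frac1{12s(s+M)}\nonumber\\
={}&\frac34J_2-zJ_4-\frac1{12s(s+M)},\\
64\pi G_W={}&\int_s^\infty\!dp\,\Big[\frac{5p^2-15z}{p^4(p+M)}
+\frac{3(p^2-z)}{p^3(p+M)^2}\Big]\nonumber\\
={}&2J_2-6zJ_4,
\end{align}
where the terms with $(p+M)^{-2}$ have been integrated by parts.

These functions are analytic off the negative $z$ axis. They are $O(1/s)$
at the origin and grow at most logarithmically. Therefore
$-G'(z)=\int_0^\infty dk\,\rho_G/(k^2+z)^2$, with
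$\rho_G=-(2k/\pi)\,{\rm Im}\,G|_{s=ik}$. From $MJ_1=\ln(1+M/s)$ and
$MJ_{n+1}=1/(ns^n)-J_n$, the map $G\mapsto\rho_G$ acts as
\begin{gather}
\ln(s+M)\mapsto-k+\frac{2k\theta}\pi,\qquad
J_1\mapsto\frac{2x\theta}{\pi},\nonumber\\
J_2\mapsto\frac{2u}{\pi M},\qquad
zJ_4\mapsto\frac2{\pi M}\Big(\frac13-x^2u\Big),\nonumber\\
\frac1{s(s+M)}\mapsto\frac2{\pi M(1+x^2)}.
\end{gather}
Adding $\rho_D$ gives eqs.~(\ref{rho})--(\ref{fW}). The uniform remainder
can be integrated in eq.~(\ref{contour}) because $\tilde F$ decays. This
completes the proof of eq.~(\ref{sum}).

The new terms can be checked in two limits. For $F=e^{-\tau k^2}$ and small
$M$ they contribute
\begin{equation}
-\frac W{256\pi}+\Big(\frac\chi{30}+\frac W{60\pi}\Big)
M\sqrt{\frac\tau\pi}+O(M^2),
\end{equation}
in agreement with the heat-kernel coefficients for mixed boundary
conditions~\cite{BG}. For $k\ll M$ the wall acts as a Dirichlet wall moved
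outward by $1/(2M)$. This changes $C$ by $2\pi\chi/M$ and so adds
$\chi/(3\pi M)$ to $\rho_D$, with no term in $W$. The regular parts of
eqs.~(\ref{fchi}) and (\ref{fW}) have just these values at $x=0$.

\section{Results}

For the quark number $q$, electric charge $Q$ and strangeness $S$ we use
the normalization of Ref.~\cite{source},
\begin{equation}
c_n^X=\frac1{n!}\frac{\partial^n(-\Omega_*/T^4)}{\partial\hat\mu_X^n},
\qquad
c_{11}^{XY}=\frac{\partial^2(-\Omega_*/T^4)}
{\partial\hat\mu_X\partial\hat\mu_Y}.\label{cn}
\end{equation}
Here $\hat\mu=\mu/T$, and $\Omega_*$ is the value of $\Omega$ at its
stationary point in $\phi$.

Inserting eq.~(\ref{sum}) into eq.~(\ref{Omega}) gives
$\Omega=\sum_{j=0}^3\omega_j+O(R^{-4})$, with $\omega_j\propto R^{-j}$. The
bulk potential is $\omega_0$, the $C$ term gives $\omega_2$, and the $\chi$
and $W$ terms give $\omega_3$. The leading correction is
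\begin{equation}
\omega_1=\epsilon\gamma,\quad\epsilon=\frac AV,\quad
\gamma=-\sum_f\int_0^\infty\!\frac{k\,dk}{2\pi^2}\,\theta_f\,w_f .
\end{equation}
The mass in $\rho$ is the constituent mass, so $\rho$ itself must be varied
in the gap equations. The remainder is uniform in a complex neighborhood of
$(\phi,T,\mu_f)$. By Cauchy's estimate, each of its derivatives is also
$O(R^{-4})$.

Call a bulk solution $\phi_0$ regular if the Hessian $\mathcal H$ of
$\omega_0$ is invertible there. The implicit function theorem then gives,
for large $R$, a unique nearby stationary point $\phi_0+v+O(R^{-2})$, where
$v=-\mathcal H^{-1}\nabla_\phi\omega_1$. By stationarity, evaluating
$\Omega$ at $\phi_0+v$ costs only $O(R^{-4})$. Taylor expansion yields
\begin{align}
\Omega_*={}&\omega_0+\omega_1+\big[\omega_2+\tfrac12D\omega_1\big]
\nonumber\\
&+\big[\omega_3+D\omega_2+\tfrac12D^2\omega_1+\tfrac16D^3\omega_0\big]
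+O(R^{-4}).\label{onshell}
\end{align}
Here $D=v\cdot\nabla_\phi$ acts at fixed $v$, and everything is evaluated
at $\phi_0(T,\mu_f)$. Term-by-term differentiation now gives every
fluctuation and correlation through order $1/V$. The response of the mean
fields is included, although only the bulk gap equations need to be solved.

This can be compared with the earlier prescriptions. The cutoff $k>\pi/R$,
with $V=R^3$, removes $\pi/3$ states per flavor and color. It gives
\begin{equation}
\Omega_{\rm cut}=\omega_0-\frac{\pi}{3V}\sum_fw_f(0)+O(R^{-5}),
\end{equation}
and so misses the two leading corrections altogether. The usual MRE,
evaluated with the constituent mass, is now justified through $R^{-2}$. At
order $R^{-3}$ it lacks $\omega_3$. The customary removal of the region
$k\lesssim1/R$, where the truncated density can be
negative~\cite{kiriyama}, adds at that order only a multiple of $w_f(0)/V$
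and cannot replace it. Equation~(\ref{sum}) requires no such removal.

We next ask whether the $1/R$ term cancels in ratios. We show that it does
not, by finding its coefficient at low temperature and continuing
analytically. We assume that the bulk vacuum has an invertible Hessian in
the $\sigma_f$ and that $0<M_u=M_d<M_s$ there. We follow the usual confined
solution, which tends to this vacuum with $\Phi,\bar\Phi\to0$ as $T\to0$.

The coefficient of $\epsilon$ in any ratio is its derivative at
$\epsilon=0$ for the auxiliary potential
$\Omega_\epsilon=\omega_0+\epsilon\gamma$. We take $\epsilon$ complex, with
$|\epsilon|\leq c\sqrt T$ and $c$ small. Let $\sigma(\epsilon)$,
$M_f(\epsilon)$, $\mathcal H_0$ and $\Omega_{\rm vac}$ refer to the vacuum
of $\Omega_\epsilon$. They are analytic in $\epsilon$. With these masses
and $\lambda_f=(2\pi/M_fT)^{1/2}$, define
\begin{align}
Z_n^f&=\int_0^\infty\!dk\,\Big(\frac{k^2}{\pi^2}
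-\frac{\epsilon k\theta_f}{2\pi^2}\Big)e^{-nE/T}\nonumber\\
&=\frac{2e^{-nM_f(\epsilon)/T}}{n^{3/2}\lambda_f^3}
\Big[1-\frac{\epsilon\sqrt n\,\lambda_f}4+O(T^{1/2})\Big],\label{Zn}
\end{align}
and $Y_n^\pm=\sum_fZ_n^fe^{\pm n\hat\mu_f}$.

Treat the six fugacities $e^{[\pm\mu_f-M_f(\epsilon)]/T}$ as independent
variables in a fixed small polydisc, and put $\sigma=\sigma(\epsilon)+Tr$.
Rescaling $k$ by $\sqrt T$ gives
\begin{align}
\frac{\Omega_\epsilon-\Omega_{\rm vac}}T={}&b\,\Phi\bar\Phi
+\frac T2\,r\cdot\mathcal H_0r-T^{3/2}g\nonumber\\
&+O\big(T^3(|\Phi|+|\bar\Phi|)^3+T^2|r|^3\big).
\end{align}
Here $b=T^3(6\kappa-b_2/2)\to-a_3T_0^3/2>0$. The thermal integral $g$ is
analytic and uniformly bounded in the fugacities and in small $\Phi$,
$\bar\Phi$, $r$. For small $T$ the gap equations are therefore a
contraction. Their solution is regular and analytic in the fugacities, with
$\Phi,\bar\Phi=O(T^{3/2})$ and $r=O(T^{1/2})$. The thermal pressure
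$P=\Omega_{\rm vac}-\Omega_{\epsilon*}$ then satisfies
\begin{equation}
\frac PT=\sum_\pm\Big(Y_3^\pm-\frac12Y_6^\pm+\dots\Big)+O(T^2)\label{P1}
\end{equation}
uniformly on the polydisc. The sum is the value of $T^{3/2}g$ at
$\Phi=\bar\Phi=r=0$.

Through third degree in the fugacities $P$ can be found exactly. The shift
$r$ starts at second degree and affects $P$ only at the fourth. What
remains is to extremize
\begin{align*}
&-b\,\Phi\bar\Phi+\tilde b(\Phi^3+\bar\Phi^3)+3\Phi(Y_1^++Y_2^-)\\
&+3\bar\Phi(Y_1^-+Y_2^+)+Y_3^++Y_3^-,
\end{align*}
where $\tilde b=T^3(b_3/6+4\kappa)$. To this degree,
\begin{align}
\frac PT={}&\frac9bY_1^+Y_1^-\nonumber\\
&+\sum_\pm\Big[Y_3^\pm+\frac9bY_1^\pm Y_2^\pm
+\frac{27\tilde b}{b^3}(Y_1^\pm)^3\Big].\label{P2}
\end{align}
Such meson-like and baryon-like terms are familiar in Polyakov loop
models~\cite{megias}. At every degree, $Z_3$ symmetry allows only monomials
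whose quark number is a multiple of three.

Write $P/T=\sum_iP_i$ as a sum of monomials with charges $X_i$, and set
$\mu_f=0$. With $X_0=3,1,1$ for $X=q,Q,S$, eq.~(\ref{cn}) gives
\begin{equation}
\frac{12c_4^X}{c_2^X}-X_0^2=
\frac{\sum_iX_i^2(X_i^2-X_0^2)P_i}{\sum_iX_i^2P_i}.\label{kurt}
\end{equation}
Each sum is dominated by its lightest monomials. The others are
exponentially smaller, by Cauchy's bounds on the polydisc. Among the
lightest, eqs.~(\ref{P1}) and (\ref{P2}) identify those with the lowest
power of $T$. We list them by flavor content, with conjugates understood.

For $q$, the numerator is dominated by $u^6$ and $d^6$, of weight
$-Z_6^u/2$, and the denominator by $u^3$ and $d^3$, of weight $Z_3^u$. For
$Q$ the leading monomials are $u^3$ in the numerator and $u\bar d$, of
weight $9(Z_1^u)^2/b$, in the denominator. For $S$ they are $uss$ and $dss$,
of weight $9Z_1^uZ_2^s/b$, against $u\bar s$ and $d\bar s$, of weight
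$9Z_1^uZ_1^s/b$. This gives the first three rows of table~\ref{tab}.

The correlations follow in the same way from
$T^3c_{11}^{XY}=\sum_iX_iY_iP_i$. The leading monomials are $u^3$ and $d^3$
for $qQ$, $uus$ and $dds$ (of weight $9Z_2^uZ_1^s/b$) for $qS$, and
$u\bar s$ for $QS$. They give the last three rows.

\begin{table*}[t]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$\mathcal R$ & leading form & $\alpha_{\mathcal R}$ & $\beta_{\mathcal R}$\\
\hline
$12c_4^q/c_2^q-9$ & $-54\,Z_6^u/Z_3^u$ & $3M_u'$ &
$(\sqrt6-\sqrt3)\lambda_u$\\
$12c_4^Q/c_2^Q-1$ & $\frac43\,bZ_3^u/(Z_1^u)^2$ & $M_u'$ &
$(\sqrt3-2)\lambda_u$\\
$12c_4^S/c_2^S-1$ & $12\,Z_2^s/Z_1^s$ & $M_s'$ & $(\sqrt2-1)\lambda_s$\\
\hline
$c_{11}^{qQ}/c_2^Q$ & $\frac23\,bZ_3^u/(Z_1^u)^2$ & $M_u'$ &
$(\sqrt3-2)\lambda_u$\\
$c_{11}^{qS}/c_2^S$ & $-6\,Z_2^u/Z_1^u$ & $M_u'$ & $(\sqrt2-1)\lambda_u$\\
$c_{11}^{QS}/c_2^Q$ & $2\,Z_1^s/Z_1^u$ & $M_s'-M_u'$ &
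$\lambda_s-\lambda_u$\\
\hline
\end{tabular}
\caption{Ratios at zero chemical potentials as $T\to0$, and the
coefficients in eq.~(\ref{slope}). Here $M_f'=dM_f/d\epsilon$ at
$\epsilon=0$ in the vacuum.}
\label{tab}
\end{table*}

Each leading form has relative error $O(T^{1/2})$, uniformly for
$|\epsilon|\leq c\sqrt T$. By Cauchy's estimate, the error in its
logarithmic derivative at $\epsilon=0$ is $O(1)$. Equation~(\ref{Zn}) then
gives, for each entry $\mathcal R$,
\begin{equation}
\frac{\partial_\epsilon\mathcal R}{\mathcal R}\Big|_{\epsilon=0}
=-\frac{\alpha_{\mathcal R}}T-\frac{\beta_{\mathcal R}}4+O(1).
\label{slope}
\end{equation}
The constant $\alpha_{\mathcal R}$ depends on the couplings and the
regulator. The term $\beta_{\mathcal R}$ is non-zero and proportional to
$T^{-1/2}$. The two cannot cancel, whatever the value of
$\alpha_{\mathcal R}$, so the $1/R$ coefficient is non-zero at all
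sufficiently low temperatures.

By eq.~(\ref{onshell}) this coefficient is a quotient of real-analytic
functions of $T$ as long as the bulk solution stays regular. Its zeros are
therefore isolated. We conclude that \emph{along the regular continuation
of the confined solution, all six ratios violate volume scaling at order
exactly $1/R$, except at isolated temperatures}. If the transition at
$\mu_f=0$ is a regular crossover, this covers both of its sides. The
coefficient may of course be small, as it is at low $T$, where the entries
of table~\ref{tab} are themselves exponentially small.

Equation~(\ref{Zn}) also indicates the scale of the effect. Take
$\lambda_f=2$~fm and a sphere of radius 5~fm, at fixed mass. The surface
term lowers $Z_1^f$ by $\epsilon\lambda_f/4=30\%$. At the same volume the
momentum cutoff lowers it by about $\pi\lambda_f^3/(6V)=0.8\%$.

We finally turn to $\mu_q\neq0$, where Ref.~\cite{source} examined
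$c_1^q/c_2^q$. For small $\hat\mu_q$,
\begin{equation}
\frac{c_1^q}{c_2^q}=2\hat\mu_q
-8\hat\mu_q^3\,\frac{c_4^q}{c_2^q}\Big|_{\mu_q=0}+O(\hat\mu_q^5).
\end{equation}
Its $1/R$ coefficient is thus not identically zero. By analyticity, this
ratio and the six above violate scaling at order exactly $1/R$ almost
everywhere in the connected regular region of the $T$--$\mu_q$ plane.

On a first-order line, eq.~(\ref{onshell}) applies to each of the two
regular phases. Let $\Delta\gamma$ and $\Delta n\neq0$ be the jumps of
$\gamma$ and of the quark density. Equating the two potentials at fixed $T$
displaces the line by
\begin{equation}
\delta\mu_q=\epsilon\,\Delta\gamma/\Delta n+O(R^{-2}),
\end{equation}
which is the Kelvin relation known for confined fluids~\cite{fisher}.
Between the bulk line and the displaced one, a ratio differs from its bulk
value by its whole jump across the transition, up to $O(1/R)$.

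At a CEP, $\mathcal H$ has a simple zero eigenvalue. Eliminating the other
four fields leaves a potential
$\tilde\Omega=\tilde\omega_0+\epsilon\tilde\gamma+O(R^{-2})$ for one
variable $\varphi$, measured from the bulk CEP. Primes now denote
$\partial_\varphi$ at that point. We put $n_T=-\partial_T\tilde\omega_0$
and $n_\mu=-\partial_{\mu_q}\tilde\omega_0$. We assume an ordinary CEP,
meaning that $g_4=\tilde\omega_0''''>0$, $n_\mu'\neq0$ and
$d=n_T'n_\mu''-n_T''n_\mu'\neq0$. The conditions
$\tilde\Omega'=\tilde\Omega''=\tilde\Omega'''=0$ then have the non-zero
Jacobian $g_4d$ with respect to $(\varphi,T,\mu_q)$. Hence the CEP survives
for large $R$, and up to $O(R^{-2})$ it moves by
\begin{equation}
(\delta T,\delta\mu_q)=\frac\epsilon d
\big(\tilde\gamma'n_\mu''-\tilde\gamma''n_\mu',\;
n_T'\tilde\gamma''-n_T''\tilde\gamma'\big).
\end{equation}

Now let $(T,\mu_q)$ approach the bulk CEP $(T_E,\mu_E)$ along a ray, at a
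distance proportional to $\epsilon$. Put
$h=n_T'(T-T_E)+n_\mu'(\mu_q-\mu_E)$ and $y=\epsilon\tilde\gamma'/h$, with
$h\neq0$ and $y\neq1$. For $\varphi=O(\epsilon^{1/3})$,
\begin{equation}
\tilde\Omega(\varphi)-\tilde\Omega(0)=\frac{g_4}{24}\varphi^4
-(h-\epsilon\tilde\gamma')\varphi+O(\epsilon^{5/3}).
\end{equation}
The minimum is $-\frac34(6/g_4)^{1/3}|h-\epsilon\tilde\gamma'|^{4/3}$, with
relative error $O(\epsilon^{1/3})$. The error is analytic in
$(\mu_q-\mu_E)/\epsilon$, so we may differentiate. For $n\geq2$ this part of
$c_n^q$ is of order $\epsilon^{4/3-n}$, and it dominates the bounded
contribution of $\tilde\Omega(0)$. Therefore, at equal $T$ and $\mu_q$,
\begin{equation}
\frac{c_n^q(R)}{c_n^q(\infty)}\to\frac{|1-y|^{4/3}}{(1-y)^n},\qquad
\frac{(c_4^q/c_2^q)_R}{(c_4^q/c_2^q)_\infty}\to\frac1{(1-y)^2}.
\label{cep}
\end{equation}
Since the density is finite and non-zero at the CEP, the corresponding
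limit for $c_1^q/c_2^q$ is $|1-y|^{2/3}$. The couplings and the shape enter
only through $y$. Unless $\Delta\gamma$ or $\tilde\gamma'$ happens to
vanish, the violation is thus of order one in a window of width
proportional to $A/V$ at the first-order line and at the CEP. The same
argument applied to $\Omega_{\rm cut}$ gives a width of order $1/V$.

\section{Conclusion}

We have obtained the density of states of massive quarks in a smooth MIT
cavity through order $R^0$. Madsen's curvature ansatz is exact, and the
next term depends on the shape only through $\chi$ and $W$. This result does
not rely on the PNJL model, so it applies also to hot strangelets and quark
droplets.

In the PNJL model it fixes all susceptibilities up to $O(R^{-4})$ at regular
points. The violation of volume scaling seen numerically in
Ref.~\cite{source} becomes a definite law once a wall is present. It is of
order $A/V$ rather than $1/V$, it survives in ratios away from the
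transition, and near the CEP it takes the form (\ref{cep}).

These statements are asymptotic in $R$. They give no numerical error bound
at $R\simeq2$~fm and do not cover walls with edges. The thermodynamic
results assume homogeneous mean fields and a bulk Polyakov loop potential.
A condensate that varies near the wall would change the finite-size
coefficients, and fluctuations of the order parameter would change the
exponents in eq.~(\ref{cep}). Including both in the presence of a wall
remains an open problem.

\end{document}
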